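\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tta}{\tilde\tau}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\arccot}{arccot}

\title{The K\"ahler package for supercritical LYZ pairs\\ in all bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Sheng and Yau attached Chern classes to a supercritical solution of the
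Leung--Yau--Zaslow equation. They conjectured that these classes satisfy hard
Lefschetz, the Hodge--Riemann relations and the Lefschetz decomposition on
every $H^{p,q}$, and proved this when $\min\{p,q\}\le1$. We prove the
conjecture in every dimension and bidegree, for every supercritical phase.
More generally, for any collection of real $(1,1)$-forms $\alpha-\rho_i\omega$,
positivity of the Chern forms implies the K\"ahler package, and also the mixed
relations for all Chern monomials. A main ingredient is the positivity of a
rectangular Schur polynomial on the G\aa rding cone indexed by its largest hook
length.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$.
Let $\alpha$ be a smooth closed real $(1,1)$-form, with eigenvalues
$\lambda_1,\dots,\lambda_n$ relative to $\omega$. For real numbers
$\rho_1,\dots,\rho_R$, define the \emph{Chern forms}
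\begin{equation}\label{eq:chern}
 c_m=e_m(\alpha-\rho_1\omega,\dots,\alpha-\rho_R\omega),
\end{equation}
where $e_m$ is the elementary symmetric polynomial. We omit wedge signs, and
closed forms act on cohomology through their classes. For a closed real form
$\Omega$ of bidegree $(n-p-q,n-p-q)$, put
\[
 Q_\Omega(u,v)=\epsilon_{p,q}\int_Xu\,\bar v\,\Omega\quad(u,v\in H^{p,q}(X)),
 \qquad \epsilon_{p,q}=(\ii)^{p-q}(-1)^{(p+q)(p+q-1)/2}.
\]
Following \cite{LSY}, we say that the Chern classes have the \emph{K\"ahler
package} if the following hold for all $p,q\ge0$ with $1\le p+q\le n$, where
$m=n-p-q$.
\begin{itemize}
\item[(HL)] The map $c_m\colon H^{p,q}(X)\to H^{n-q,n-p}(X)$ is an isomorphism.
\item[(HR)] The form $Q_{c_m}$ is positive definite on
$\mathcal P^{p,q}=\{u\in H^{p,q}(X):c_{m+1}u=0\}$.
\item[(LD)] Put $\mathcal P^{0,0}=H^{0,0}(X)$ and
$\mathsf L=c_m^{-1}\circ c_{m+1}\colon H^{p-1,q-1}(X)\to H^{p,q}(X)$. Then
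\[
 H^{p,q}(X)=\bigoplus_{i=0}^{\min\{p,q\}}\mathsf L^i\,\mathcal P^{p-i,q-i},
\]
and $\mathcal P^{p,q}$ is $Q_{c_m}$-orthogonal to the other summands.
\end{itemize}

Write $\phi_i=\arccot\lambda_i\in(0,\pi)$. The supercritical
Leung--Yau--Zaslow (LYZ) equation, also called the deformed
Hermitian--Yang--Mills equation, is $\sum_i\phi_i=\theta$ with a constant
$\theta\in(0,\pi)$. The \emph{LYZ Chern forms} of Liu, Sheng and Yau
\cite{LSY} are the forms \eqref{eq:chern} with
\[
 R=n-1,\qquad \rho_{j+1}=\cot\frac{\theta+j\pi}{n-1}\quad(0\le j\le n-2).
\]

\subsection*{Previous results}
Liu, Sheng and Yau proved (HL), (HR) and (LD) for supercritical solutions when
$\min\{p,q\}\le1$. They deduced the whole package in dimensions three and four,
and conjectured it in all dimensions
\cite[Theorem~3.4, Corollary~3.5, Conjecture~3.6]{LSY}. They also announced a
proof for sufficiently small phase \cite[Remark~3.7]{LSY}. In bidegree $(1,1)$,
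(HR) was obtained by Fu, Yau, Zhang and Zhang \cite[Proposition~4.1]{FYZZ}.
Fang and Ma \cite[Theorem~1.3]{FM} proved mixed versions, again in bidegree
$(1,1)$, for a large class of equations that includes the LYZ equation.

In all bidegrees, the mixed relations for products of K\"ahler forms are due to
Timorin \cite{Ti} and Dinh--Nguy\^en \cite{DN1}. Li \cite{Li} recently extended
them to ``good'' sequences, in which each factor lies in the hyperbolicity cone
determined by the preceding ones. He also treated products $\omega^a\eta^b$
under a weak positivity condition on $\eta$. The LYZ form $c_m$ is a product of
$m$ real $(1,1)$-forms, but these may be indefinite, and they need not form a
good sequence even for $m=2$.

For Chern and Schur classes of ample bundles, Hodge--Riemann relations are known
in bidegree $(1,1)$ \cite{RT}, and more generally when $H^{p-2,q-2}(X)=0$
\cite{LZ}. Bidegree $(2,2)$ presents a real obstruction: $e_2$ of three
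K\"ahler classes can fail hard Lefschetz there \cite[Example~9.2]{RT}.

\subsection*{New results}
We first settle the conjecture of Liu, Sheng and Yau.

\begin{main}\label{thm:A}
Let $\theta\in(0,\pi)$, and suppose that $\sum_i\phi_i\le\theta$ on $X$. Then
the LYZ Chern classes have the K\"ahler package. In particular,
\cite[Conjecture~3.6]{LSY} holds.
\end{main}

This follows from a theorem about arbitrary real numbers $\rho_i$. Call a real
$(m,m)$-form \emph{positive} if it restricts to a strictly positive volume form
on every complex $m$-dimensional subspace of every tangent space.

\begin{main}\label{thm:B}
Let $R\ge n-1$ and $\rho_1,\dots,\rho_R\in\R$. Suppose that the forms
$c_1,\dots,c_{n-1}$ in \eqref{eq:chern} are positive.
\begin{itemize}
\item[(a)] Let $\eta_0,\dots,\eta_j$ be K\"ahler forms, and let
\[
 \Omega=c_{m_1}\cdots c_{m_l}\,\eta_1\cdots\eta_j
 \qquad(l,j\ge0,\ \ 1\le m_i\le n-1)
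\]
have bidegree $(n-p-q,n-p-q)$. Then
$\Omega\colon H^{p,q}(X)\to H^{n-q,n-p}(X)$ is an isomorphism, and $Q_\Omega$ is
positive definite on $\{u\in H^{p,q}(X):\Omega\eta_0u=0\}$.
\item[(b)] If moreover $R\ge n$ and $c_n$ is positive, then the Chern classes
have the K\"ahler package.
\end{itemize}
\end{main}

Part (a) goes beyond the conjecture. It covers all Chern monomials, mixed with
arbitrary K\"ahler classes, and it needs only a subsolution of the LYZ equation,
that is, $\max_j\sum_{i\ne j}\phi_i<\theta$. It also applies to subsolutions of
the $J$-equation. Section~\ref{sec:examples} shows that (HR) can fail for
subsolutions, and that (a) fails if Chern monomials are replaced by Schur
classes.

The algebraic input is an inequality for symmetric polynomials. For
$\xi\in\R^m$ write $e_j=e_j(\xi)$, with $e_j=0$ for $j<0$ or $j>m$. Put
\[
 \Gamma_a^m=\{\xi\in\R^m:e_1,\dots,e_a>0\},\qquad
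 \tau_{r,s}(\xi)=\det(e_{r+i-j})_{1\le i,j\le s}.
\]
Thus $\tau_{r,s}$ is the Schur polynomial of the rectangle with $r$ rows and $s$
columns, and $\tau_{r,0}=\tau_{0,s}=1$.

\begin{main}\label{thm:C}
If $r,s\ge1$ and $r+s-1\le a\le m$, then $\tau_{r,s}>0$ on $\Gamma^m_a$.
\end{main}

Note that the hypothesis involves the hook length $r+s-1$, and not the degree
$rs$.

\subsection*{Method}
After diagonalizing $\alpha$, pointwise hard Lefschetz becomes a question about
the cohomology ring of $(\mathbb P^1)^N$. We show that an extremal
counterexample would have at most two distinct eigenvalues. With two
eigenvalues, the Lefschetz determinant is a product of rectangular Schur
polynomials, and Theorem~\ref{thm:C} applies.

A reduction to two eigenvalues and a rectangular Schur polynomial also occurs in
Li's treatment of $\omega^a\eta^b$ \cite{Li}, where the determinant is handled
by a Jacobi integral. Here the arguments of the Schur polynomial may all be
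distinct. The passage to mixed relations uses Timorin's hyperplane induction
\cite{Ti}, and the passage to cohomology uses the method of Dinh and Nguy\^en
\cite{DN1,DN2}. We include both arguments.

\section{Proof of Theorem \ref{thm:C}}

Write $\tau_{r,s}=\tau_{r,s}(\xi)$ and $\tta_{r,s}=\tau_{r,s}(\xi,w)$, where $w$
is one more variable. For $r,s\ge1$ we have the following identities of
Frobenius type, familiar from Pad\'e approximation:
\begin{align}
 \tta_{r,s}\tau_{r-1,s-1}-\tau_{r,s}\tta_{r-1,s-1}
   &=w\,\tta_{r,s-1}\tau_{r-1,s},\label{eq:I1}\\
 \tta_{r,s}\tau_{r,s-1}-\tau_{r,s}\tta_{r,s-1}
   &=w\,\tta_{r+1,s-1}\tau_{r-1,s},\label{eq:I2}\\
 \tta_{r,s}\tau_{r-1,s}-\tau_{r,s}\tta_{r-1,s}
   &=w\,\tta_{r,s-1}\tau_{r-1,s+1},\label{eq:I3}\\
 \tau_{r+1,s}\tau_{r-1,s}+\tau_{r,s+1}\tau_{r,s-1}&=\tau_{r,s}^2.\label{eq:I4}
\end{align}
To check them, consider the column vectors $C_0=((-w)^i)_{0\le i\le s}$ and
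$C_j=(e_{r+i-j})_{0\le i\le s}$ for $j\ge1$. Since $e_j(\xi,w)=e_j+we_{j-1}$,
row operations give $\det(C_0,\dots,C_s)=\tta_{r,s}$. The Desnanot--Jacobi
identity for this matrix and the rows $0,s$ gives \eqref{eq:I1} for the columns
$0,1$, and \eqref{eq:I2} for the columns $0,s$. Identity \eqref{eq:I3} is the
three-term Pl\"ucker relation for $\det(\,\cdot\,,\,\cdot\,,C_2,\dots,C_s)$ and
the four vectors $(1,0,\dots,0)^t$, $C_0$, $C_1$, $C_{s+1}$. Identity
\eqref{eq:I4} is the Desnanot--Jacobi identity for $\tau_{r,s+1}$.

Put
\[
 u_{r,s}=\frac{\tau_{r-1,s}\,\tau_{r,s-1}}{\tau_{r,s}\,\tau_{r-1,s-1}}.
\]

\begin{lemma}\label{lem:ratio}
Suppose that Theorem~\ref{thm:C} holds in $m$ variables. If $r,s\ge1$ and
$r+s-1=a\le m$, then $u_{r,s}\le e_{a-1}/e_a$ on $\Gamma_a^m$.
\end{lemma}

\begin{proof}
Let $\partial=\sum_i\partial/\partial\xi_i$, so that
$\partial e_j=(m-j+1)e_{j-1}$. Put $U_{r,s}=(m+s-r)u_{r,s}>0$. Since
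$m+s-r\ge m-a+1$, it suffices to prove
\begin{equation}\label{eq:U}
 U_{r,s}\le\partial\log e_a\qquad\text{on }\Gamma_a^m.
\end{equation}
We use induction on $a$. For $a=1$ there is equality. Let $a\ge2$.

Put $\sigma_{r,s}=\partial_w\log\tta_{r,s}|_{w=0}$. Let $\nu$ be the $r\times s$
rectangle with its corner box removed. By the branching rule, the coefficient
of $w$ in $\tta_{r,s}$ is the Schur polynomial $s_\nu(\xi)$. Since $\partial$
kills the Vandermonde determinant, the bialternant formula gives
$\partial\tau_{r,s}=(m+s-r)s_\nu(\xi)$. Hence
\begin{equation}\label{eq:sigma}
 \partial\log\tau_{r,s}=(m+s-r)\sigma_{r,s},
\end{equation}
and this also holds when an index is zero. Differentiating
\eqref{eq:I1}--\eqref{eq:I3} at $w=0$ gives
\begin{align*}
 \sigma_{r,s}-\sigma_{r-1,s-1}&=u_{r,s},\\
 \sigma_{r-1,s}-\sigma_{r-1,s-1}&=\vartheta\,u_{r-1,s},\\
 \sigma_{r,s-1}-\sigma_{r-1,s-1}&=\vartheta'\,u_{r,s-1},
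\end{align*}
where, for $r,s\ge2$,
\[
 \vartheta=\frac{\tau_{r,s-1}\tau_{r-2,s-1}}{\tau_{r-1,s-1}^2},\qquad
 \vartheta'=\frac{\tau_{r-1,s}\tau_{r-1,s-2}}{\tau_{r-1,s-1}^2}.
\]
These weights are positive by hypothesis, and their sum is $1$ by
\eqref{eq:I4}. The same three formulas hold with
$(\vartheta,\vartheta')=(0,1)$ if $r=1$, and with $(1,0)$ if $s=1$, the term of
weight zero being omitted. Combining them with \eqref{eq:sigma} and the
induction hypothesis, we get
\[
 \partial\log U_{r,s}
 =\vartheta U_{r-1,s}+\vartheta'U_{r,s-1}-U_{r,s}
 \le\partial\log e_{a-1}-U_{r,s}.
\]
Equivalently,
\begin{equation}\label{eq:ode}
 \partial\Bigl(\frac{e_{a-1}}{U_{r,s}}\Bigr)\ge e_{a-1}
 =\frac{\partial e_a}{m-a+1}\qquad\text{on }\Gamma_a^m.
\end{equation}

Fix $\xi\in\Gamma_a^m$ and write $\one=(1,\dots,1)$. The polynomial
$t\mapsto e_a(\xi+t\one)$ is a positive multiple of a derivative of
$\prod_i(t+\xi_i)$, so it is real-rooted. Its coefficients are positive, so its
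largest root $t_0$ is negative. By Rolle's theorem,
$\xi+t\one\in\Gamma^m_a$ for all $t>t_0$. Integrate \eqref{eq:ode} along this
line from $t$ to $0$, discard the positive initial value of $e_{a-1}/U_{r,s}$,
and let $t\downarrow t_0$. This gives $e_{a-1}/U_{r,s}\ge e_a/(m-a+1)$ at $\xi$,
which is \eqref{eq:U}.
\end{proof}

The integration from the largest root was suggested by Lin's treatment of
log-concavity ratios \cite{Lin}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If a point of the cone has no negative entry, then at least $a\ge r$ of its
entries are positive. In that case $\tau_{r,s}>0$ by the tableau formula. This
settles the case of one variable.

Assume the theorem in $m$ variables. By symmetry it remains to consider
$(\xi,w)\in\Gamma_a^{m+1}$ with $w<0$. From $e_j+we_{j-1}>0$ we obtain
successively $e_1,\dots,e_a>0$. Thus $a\le m$ and $\xi\in\Gamma_a^m$. For
$r,s\ge1$ with $j=r+s-1\le a$, Lemma~\ref{lem:ratio} gives
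\[
 1+wu_{r,s}\ge1+we_{j-1}/e_j>0 .
\]
Fix $1\le r\le a$, and put $W_s=\tta_{r,s}/\tau_{r,s}$ for $0\le s\le a-r+1$.
Then $W_0=1$ and $W_1=1+wu_{r,1}>0$. For $s\ge2$, eliminate $\tta_{r-1,s-1}$
between \eqref{eq:I1} at $(r,s)$ and \eqref{eq:I3} at $(r,s-1)$. The result is
\[
 W_s=(1+wu_{r,s})\,W_{s-1}
 +(-w)\,\frac{\tau_{r-1,s}\,\tau_{r,s-2}}{\tau_{r,s-1}\,\tau_{r-1,s-1}}\,W_{s-2}.
\]
Both coefficients are positive. Hence every $W_s$ is positive, and so is
$\tta_{r,s}$.
\end{proof}

\section{Hard Lefschetz in the squarefree algebra}

\subsection{Polarizations}
Let $g$ be a monic real-rooted polynomial of degree $d$. For $0\le j\le d$, let
$g_j$ be the monic multiple of $g^{(d-j)}$; it is real-rooted too. Let $G_j$ be
its \emph{polarization}, the symmetric polynomial in $j$ variables that is
affine in each variable and satisfies $G_j(t,\dots,t)=g_j(t)$. The derivative of
$G_j$ in one variable is $G_{j-1}$ of the others. Put $[d]=\{1,\dots,d\}$,
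$\lambda_H=(\lambda_i)_{i\in H}$, and
\[
 \cC(g)=\{\lambda\in\R^d:G_{|H|}(\lambda_H)>0\text{ for all }H\subseteq[d]\}.
\]
The next lemma is standard in the theory of stable polynomials.

\begin{lemma}\label{lem:region}
\begin{itemize}
\item[(a)] Each coordinate is bounded below on $\cC(g)$, and
$\cC(g)+\R_{\ge0}^d\subseteq\cC(g)$. Moreover, $t\one\in\cC(g)$ if and only if
$t$ exceeds every root of $g$.
\item[(b)] The set $\cC(g)$ is open and closed in $\{G_d>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The three assertions in (a) follow from $G_1(\lambda_i)>0$, from Taylor's
formula, and from Taylor's formula together with Rolle's theorem.

Openness in (b) is clear. Suppose that $\lambda$ lies in
$\overline{\cC(g)}\setminus\cC(g)$ and that $G_d(\lambda)>0$. Choose a maximal
set $H$ with $G_{|H|}(\lambda_H)=0$, choose $i\notin H$, and put $j=|H|$. Write
\[
 G_{j+1}(\lambda_i+z,\lambda_H+w\one)=f_0(w)+zf_1(w).
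\]
Then $f_0(0)>0$. The polynomial $f_1(w)=G_j(\lambda_H+w\one)$ is monic, has
nonnegative coefficients, and vanishes at $0$, say to order $l\ge1$. Take
$w=\varepsilon e^{\pi\ii/(2l)}$ with $\varepsilon>0$ small. Then both $w$ and
$z=-f_0(w)/f_1(w)$ lie in the open upper half-plane. So $G_{j+1}$ vanishes at a
point whose coordinates all lie in that half-plane. The Grace--Walsh--Szeg\H{o}
theorem \cite[Section~3.4]{RS} says that the value of $G_{j+1}$ at such a point
equals $g_{j+1}(\zeta)$ for some $\zeta$ in the same half-plane. This
contradicts the real-rootedness of $g_{j+1}$.
\end{proof}

Let $\A_N=\R[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$, with graded pieces $\A_N^k$
and monomials $x_H=\prod_{i\in H}x_i$. Let $\int$ denote the coefficient of
$x_1\cdots x_N$. This is the cohomology ring of $(\mathbb P^1)^N$. For a binary
form $P(A,B)$ of degree $m$ and $\lambda\in\R^N$, put
\begin{equation}\label{eq:coeff}
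 P_\lambda=P\Bigl(\sum_i\lambda_ix_i,\ \sum_ix_i\Bigr)
 =\sum_{|H|=m}\Bigl(\prod_{i\in H}(\lambda_i\partial_A+\partial_B)\,P\Bigr)x_H .
\end{equation}
For the homogenization $g_j(A,B)=B^jg_j(A/B)$ this reads
\begin{equation}\label{eq:gcoeff}
 (g_j)_\lambda=j!\sum_{|H|=j}G_j(\lambda_H)\,x_H .
\end{equation}

\subsection{The main proposition}
Fix $m,k\ge1$, $N=m+2k$, and a real binary form $P$ of degree $m$. Call
$\lambda\in\R^N$ \emph{regular} if $P_\lambda\colon\A_N^k\to\A_N^{k+m}$ is
injective, hence bijective. Otherwise call it \emph{singular}. The singular set
is closed and invariant under permutations.

For $t\in\R$ and $\nu\in\R^{N-1}$, put $P^{[t]}=t\,\partial_AP+\partial_BP$ and
\[
 K_\nu=\{v\in\A_{N-1}^k:P_\nu v=0\},\qquad
 h_{t,\nu}(v)=(-1)^k\int v^2P^{[t]}_\nu\quad(v\in K_\nu).
\]
Let $\lambda=(t,\nu)$, and regard $\A_{N-1}$ as generated by $x_2,\dots,x_N$.
For $v\in\A_{N-1}^k$ and $v'\in\A_{N-1}^{k-1}$ we have
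\[
 P_\lambda\,(v+x_1v')=P_\nu v+x_1\bigl(P^{[t]}_\nu v+P_\nu v'\bigr).
\]
The pairing defined by $\int$ on $\A_{N-1}$ is perfect, so the annihilator of
$K_\nu$ in $\A^{k+m-1}_{N-1}$ is $P_\nu\A_{N-1}^{k-1}$. We therefore have an
exact sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow\ker\bigl(P_\nu|_{\A^{k-1}_{N-1}}\bigr)
 \xrightarrow{\ \cdot\,x_1\ }\ker\bigl(P_\lambda|_{\A_N^k}\bigr)
 \xrightarrow{\ x_1=0\ }\operatorname{rad}h_{t,\nu}\longrightarrow0,
\end{equation}
where $\operatorname{rad}$ is the radical of a quadratic form. By symmetry, the
same holds with any entry of $\lambda$ in the role of $t$.

\begin{proposition}\label{prop:key}
Let $g$ be monic and real-rooted of degree $N-1$, and let $\Lambda$ exceed all
its roots. Put
\[
 \D=\{\lambda\in\R^N:(\lambda_1,\dots,\lambda_{N-1})\in\cC(g),\quad
 \lambda_i\le\lambda_N=\Lambda\text{ for all }i\}.
\]
Suppose that $P$ is a product of $m$ real linear forms, and that all the
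coefficients of $P_\lambda$ in \eqref{eq:coeff} are positive for every
$\lambda\in\D$. Then the following hold for every $\lambda\in\D$.
\begin{itemize}
\item[(a)] The point $\lambda$ is regular.
\item[(b)] If $\nu$ is obtained from $\lambda$ by deleting any one entry
$\lambda_i$, then $h_{\lambda_i,\nu}$ is positive definite.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:region}(a), the segment from any point of $\D$ to
$\Lambda\one$ lies in $\D$. The hypothesis at $\Lambda\one$ gives
$c:=P(\Lambda,1)>0$.

\medskip\noindent
\emph{Step 1. If the segment from $\lambda\in\D$ to $\Lambda\one$ consists of
regular points, then \textup{(b)} holds at $\lambda$.}

By \eqref{eq:exact}, $P_\nu$ is injective on $\A_{N-1}^{k-1}$ along the segment.
So the spaces $K_\nu$ have constant dimension and vary continuously. By
\eqref{eq:exact} again, the forms $h$ on them are nondegenerate, so their
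signature is constant. At $\Lambda\one$ we have $P_\nu=c\,\ell^m$ and
$P_\nu^{[\Lambda]}=cm\,\ell^{m-1}$, where $\ell$ is the sum of the generators of
$\A_{N-1}$. There $h$ is positive definite, by the classical Hodge--Riemann
relations on $(\mathbb P^1)^{N-1}$.

It now suffices to prove (a).

\medskip\noindent
\emph{Step 2. If all entries of $\lambda\in\D$ that are smaller than $\Lambda$
are equal, then $\lambda$ is regular.}

The point $\Lambda\one$ is regular by the classical hard Lefschetz theorem. So
suppose that $a\ge1$ entries equal $\mu<\Lambda$, and that the other $b=N-a$
entries equal $\Lambda$. Let $y$ and $z$ be the sums of the corresponding
generators. Since $P$ is a product of real linear forms and $c>0$, there is
$\xi\in\R^m$ with the polynomial identity
\[
 P(\mu y+\Lambda z,\,y+z)=c\prod_{i=1}^m(z+\xi_iy)
 =c\sum_je_j(\xi)\,y^jz^{m-j}.
\]
Let $j\le\min\{a,m\}$. Raising $a-j$ of the entries $\mu$ to $\Lambda$ gives a
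point of $\D$ at which $c\,j!\,(m-j)!\,e_j(\xi)$ is one of the coefficients in
\eqref{eq:coeff}. Hence $e_j(\xi)>0$. It follows that
\begin{equation}\label{eq:taupos}
 \tau_{r,s}(\xi)>0\qquad\text{if }0\le r\le m,\ \ s\ge1,\ \ r+s-1\le a.
\end{equation}
Indeed, for $a\le m$ this is Theorem~\ref{thm:C}. For $a>m$ all of
$e_1(\xi),\dots,e_m(\xi)$ are positive, so all $\xi_i$ are positive and the
tableau formula applies.

By the Lefschetz decomposition, the graded $\R[y]$-module $\A_a$ is a direct sum
of modules $\R[y]/(y^{a'+1})$ with $a'\le a$, generated in degree $(a-a')/2$.
The same holds for $\A_b$. Since $\A_N=\A_a\otimes\A_b$, the map $P_\lambda$ on
$\A_N^k$ is a direct sum of multiplication maps from degree $k'\ge0$ to degree
$k'+m$ in rings
\[
 \R[y,z]/(y^{a'+1},z^{b'+1}),\qquad a'\le a,\quad a'+b'=m+2k'.
\]
Put $i_0=\max\{0,k'-b'\}$ and $i_1=\min\{a',k'\}$. The source has the basis
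$y^iz^{k'-i}$ with $i_0\le i\le i_1$. The target has the basis $y^jz^{k'+m-j}$
with $a'-i_1\le j\le a'-i_0$. The matrix is $(c\,e_{j-i}(\xi))$, and its
determinant is $c^s\tau_{r,s}(\xi)$, where
\[
 s=i_1-i_0+1,\qquad r=a'-i_1-i_0=\max\{0,k'-b'+m\}-\max\{0,k'-b'\}.
\]
Thus $0\le r\le m$ and $r+s-1=a'-2i_0\le a$. By \eqref{eq:taupos}, $\lambda$ is
regular.

\medskip\noindent
\emph{Step 3. There is no singular point in $\D$.}

Suppose that there is one. Put
$F(\lambda)=G_{N-1}(\lambda_1,\dots,\lambda_{N-1})$. On $\D$, this function is
positive and strictly increasing in each of its $N-1$ variables. By
Lemma~\ref{lem:region}, the set $\D\cap\{F\ge\varepsilon\}$ is compact for every
$\varepsilon>0$. So $F$ attains a maximum $F_*>0$ on the singular points of
$\D$. Among the singular points of $\D$ with $F=F_*$, choose $\lambda$ with the
smallest sum of entries. By Step 2 and symmetry, we may assume that
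\[
 \lambda_1,\lambda_2<\Lambda,\qquad\lambda_1\ne\lambda_2 .
\]
Step 1 applies to every point of $\D$ with $F>F_*$. Increasing $t$ slightly and
passing to the limit, we obtain the following fact.
\begin{itemize}
\item[$(*)$] If $(t,\nu)\in\D$, $t<\Lambda$ and $F(t,\nu)=F_*$, then $P_\nu$ is
injective on $\A^{k-1}_{N-1}$ and $h_{t,\nu}$ is positive semidefinite.
\end{itemize}

Choose $0\ne u\in\A_N^k$ with $P_\lambda u=0$. For every real number $\delta$,
of either sign, there is an algebra homomorphism
\[
 \varphi_\delta\colon\A_N\to\A_{N-1},\qquad
 x_1\mapsto\delta x_2,\quad x_2\mapsto(1-\delta)x_2,\quad
 x_i\mapsto x_i\ \ (i\ge3).
\]
For every binary form $T$, it sends $T_\lambda$ to $T_{\nu(\delta)}$, where
\[
 \nu(\delta)=(\delta\lambda_1+(1-\delta)\lambda_2,\ \lambda_3,\dots,\lambda_N).
\]
Hence $u_\delta:=\varphi_\delta(u)$ lies in $K_{\nu(\delta)}$. By
\eqref{eq:exact}, $u_0$ lies in the radical of $h_{\lambda_1,\nu(0)}$, and $u_1$
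lies in the radical of $h_{\lambda_2,\nu(1)}$. By \eqref{eq:exact} and $(*)$, we
have $u_0\ne0$.

Since $\varphi_\delta(x_1x_2)=0$, the linear map $\varphi_\delta$ depends
affinely on $\delta$. Therefore
\[
 h_{t,\nu(\delta)}(u_\delta)=(-1)^k\int\varphi_\delta\bigl(u^2P^{[t]}_\lambda\bigr)
\]
is affine in $\delta$ and affine in $t$. It vanishes at
$(\delta,t)=(0,\lambda_1)$ and at $(1,\lambda_2)$. The function
$F(t,\nu(\delta))-F_*$ has the same properties, because $F$ is symmetric and
affine in its first two variables. Thus
\begin{align}
 h_{t,\nu(\delta)}(u_\delta)
   &=(1-\delta)\gamma_1(t-\lambda_1)+\delta\gamma_2(t-\lambda_2),\label{eq:h}\\
 F(t,\nu(\delta))-F_*
   &=(1-\delta)F_1(t-\lambda_1)+\delta F_2(t-\lambda_2),\label{eq:F}
\end{align}
where $\gamma_1,\gamma_2$ are real constants and $F_i=\partial_iF(\lambda)>0$.

For $|\delta|$ small, let $t(\delta)$ be the zero of \eqref{eq:F}. Then
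$t(0)=\lambda_1$, and the point $\lambda(\delta)=(t(\delta),\nu(\delta))$
satisfies the hypotheses of $(*)$. Substituting in \eqref{eq:h} gives
\[
 0\le h_{t(\delta),\nu(\delta)}(u_\delta)
 =\delta\,\bigl(t(\delta)-\lambda_2\bigr)
  \Bigl(\gamma_2-\frac{\gamma_1F_2}{F_1}\Bigr).
\]
Since $t(0)\ne\lambda_2$ and $\delta$ may have either sign, the last factor is
zero. So the semidefinite form $h_{t(\delta),\nu(\delta)}$ vanishes at
$u_\delta$, which is nonzero for small $|\delta|$. By \eqref{eq:exact},
$\lambda(\delta)$ is singular for all small $|\delta|$.

Finally, $t'(0)=-(\lambda_1-\lambda_2)F_2/F_1$ and
$F_1-F_2=(\lambda_2-\lambda_1)F_{12}$, where
$F_{12}=G_{N-3}(\lambda_3,\dots,\lambda_{N-1})>0$. Hence
\[
 \frac{d}{d\delta}\Big|_{\delta=0}\sum_i\lambda_i(\delta)
 =(\lambda_1-\lambda_2)\Bigl(1-\frac{F_2}{F_1}\Bigr)
 =-\frac{F_{12}}{F_1}(\lambda_1-\lambda_2)^2<0 .
\]
This contradicts the choice of $\lambda$.
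\end{proof}

\begin{corollary}\label{cor:bool}
Let $g$ be monic and real-rooted of degree $R$. Let $m\ge0$, $k\ge1$,
$N=m+2k$ and $\lambda\in\R^N$.
\begin{itemize}
\item[(a)] Suppose that $R\ge N-1$ and that $G_{|H|}(\lambda_H)>0$ for all
$H\subsetneq[N]$. If $P=\prod_ig_{m_i}(A,B)$ has degree $m$, then $P_\lambda$ is
injective on $\A_N^k$.
\item[(b)] Suppose that $R\ge N$ and $\lambda\in\cC(g_N)$. Then
$(-1)^k\int v^2(g_m)_\lambda>0$ for every nonzero $v\in\A_N^k$ with
$(g_{m+1})_\lambda v=0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) We may assume that $m\ge1$ and that $\lambda_N$ is the largest entry. By
Lemma~\ref{lem:region}(a), $\Lambda=\lambda_N$ exceeds the roots of $g_{N-1}$.
Form $\D$ using $g_{N-1}$ and $\Lambda$, so that $\lambda\in\D$. For
$\lambda'\in\D$ and $H\subsetneq[N]$ we have $G_{|H|}(\lambda'_H)>0$. This holds
by definition if $N\notin H$. If $N\in H$, it follows by raising an entry
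outside $H$ to $\Lambda$. By \eqref{eq:gcoeff}, each factor of $P_{\lambda'}$
has positive coefficients, and so does their product. Now apply
Proposition~\ref{prop:key}(a).

(b) The idea is to add an eigenvalue at infinity, which an inversion moves to
$0$. Translating the $\lambda_i$ and the roots of $g$ by the same constant does
not change any $(g_j)_\lambda$. So we may assume that the $\lambda_i$ and the
roots $\beta_1,\dots,\beta_N$ of $g_N$ are all positive. Put
\[
 \hat g(t)=\prod_{i=1}^N(t+1/\beta_i),\qquad\hat\lambda_i=-1/\lambda_i,\qquad
 P(A,B)=g_{m+1}(B,-A).
\]
The polarization $\hat G$ of $\hat g$ satisfies
\[
 \hat G(-1/t_1,\dots,-1/t_N)=\frac{G_N(t_1,\dots,t_N)}{\prod_i\beta_it_i}.
\]
So the path $T\mapsto(-1/(\lambda_i+T))_i$, $0\le T\le\infty$, lies in
$\{\hat G>0\}$. It joins $\hat\lambda$ to $0\in\cC(\hat g)$. By
Lemma~\ref{lem:region}(b), $\hat\lambda\in\cC(\hat g)$.

We apply Proposition~\ref{prop:key} to $\hat g$, $\Lambda=0$ and $P$, with
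$(N+1,m+1)$ in place of $(N,m)$. The form $P$ is a product of real linear forms,
and it is a positive multiple of $\partial_B^{N-m-1}\hat g(A,B)$. By
\eqref{eq:coeff}, the coefficient of $x_H$ in $P_{\lambda'}$ is a positive
multiple of $\hat G(\lambda'_H,0,\dots,0)$. For $\lambda'\in\D$ this is positive
by Lemma~\ref{lem:region}(a). So the hypotheses hold.

Part (b) of the proposition, for the last entry of $(\hat\lambda,0)$, says that
$(-1)^k\int v^2(\partial_BP)_{\hat\lambda}$ is positive definite on the kernel
of $P_{\hat\lambda}$ in $\A_N^k$. The automorphism $x_i\mapsto\lambda_ix_i$
multiplies $\int$ by a positive number. It sends $P_{\hat\lambda}$ to
$(g_{m+1})_\lambda$, and $(\partial_BP)_{\hat\lambda}$ to $(m+1)(g_m)_\lambda$.
This proves (b).
\end{proof}

\section{The pointwise relations}

Let $V$ be a complex vector space of dimension $n$ with a positive $(1,1)$-form
$\omega$. Fix $\rho_1,\dots,\rho_R\in\R$ with $R\ge n-1$, and put
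$g(t)=\prod_i(t-\rho_i)$. By Taylor's formula,
\begin{equation}\label{eq:cg}
 c_j=\binom Rj\,g_j(\alpha,\omega).
\end{equation}
Call a real $(1,1)$-form $\alpha$ on $V$ \emph{admissible} if
$c_1,\dots,c_{n-1}$ are positive.

Let $W\subseteq V$ be a subspace of dimension $w$. Write $\Ext^{p,q}$ for the
$(p,q)$-forms on $W$. For a real form $\Omega$ of bidegree $(w-p-q,w-p-q)$, let
$q_\Omega(u,v)$ be the quotient of $\epsilon_{p,q}u\bar v\,\Omega$ by the volume
form of $W$. Choose coordinates on $W$ in which
\[
 \omega=\sum_ix_i,\qquad\alpha=\sum_i\lambda_ix_i,\qquad
 x_i=\ii\,dz_i\wedge d\bar z_i .
\]
A form $\sum_{|H|=j}\gamma_Hx_H$ is positive if and only if all $\gamma_H>0$.
Positivity passes to subspaces. So if $\alpha$ is admissible, then
\eqref{eq:gcoeff} and \eqref{eq:cg} give
\begin{equation}\label{eq:adm}
 G_{|H|}(\lambda_H)>0\qquad\text{for all }H\subseteq[w]\text{ with }|H|\le n-1.
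\end{equation}
For $W=V$ this condition is equivalent to admissibility. By
Lemma~\ref{lem:region}(a), the segment from an admissible $\alpha$ to
$\Lambda\omega$ consists of admissible forms, where $\Lambda$ is the largest
eigenvalue of $\alpha$ on $V$.

For $S\subseteq[w]$, let $\A_S$ be the real algebra generated by the $x_i$ with
$i\in S$. Then
\begin{equation}\label{eq:blocks}
 \Ext^{p,q}=\bigoplus_{I,J}dz_I\wedge d\bar z_J\wedge(\A_S^k\otimes\C).
\end{equation}
The sum is over disjoint $I,J\subseteq[w]$ with $k=p-|I|=q-|J|\ge0$, and $S$ is
the complement of $I\cup J$. Thus $|S|=(w-p-q)+2k$. Multiplication by a form
$P(\alpha,\omega)$ preserves the pair $(I,J)$ and acts on $\A_S$ as
$P_{\lambda_S}$. If $\deg P=w-p-q$, the summands are orthogonal for
$q_{P(\alpha,\omega)}$, and on each summand this Hermitian form equals
\begin{equation}\label{eq:blockform}
 (v,v')\longmapsto(-1)^k\int v\,\overline{v'}\,P_{\lambda_S}.
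\end{equation}
The sign follows from $\epsilon_{p+1,q+1}=-\epsilon_{p,q}$ and from
$\epsilon_{|I|,|J|}\,\zeta\bar\zeta=x_{I\cup J}$ for
$\zeta=dz_I\wedge d\bar z_J$.

\begin{proposition}\label{prop:mixed}
Let $\alpha$ be admissible, and let $\eta_0,\dots,\eta_j$ be positive
$(1,1)$-forms on $W$. Let $\Omega=c_{m_1}\cdots c_{m_l}\eta_1\cdots\eta_j$, with
$1\le m_i\le n-1$, have bidegree $(w-p-q,w-p-q)$. Then:
\begin{itemize}
\item[(i)] $\Omega\colon\Ext^{p,q}\to\Ext^{w-q,w-p}$ is an isomorphism;
\item[(ii)] $\Omega\eta_0\colon\Ext^{p,q}\to\Ext^{w-q+1,w-p+1}$ is onto, and
$q_\Omega$ is positive definite on its kernel.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $w$, for all choices of the data at once. The case $w=0$ is
trivial. In (i) the two spaces have equal dimension, so it suffices to prove
injectivity.

Suppose first that $j=0$, and use \eqref{eq:blocks}. On a summand with $k\ge1$,
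the map is injective by \eqref{eq:adm} and Corollary~\ref{cor:bool}(a). On a
summand with $k=0$, it is multiplication by a positive multiple of $x_S$, by
\eqref{eq:adm}.

Now let $j\ge1$, and write $\Omega=\Omega'\eta_j$. Choose coordinates $\zeta_i$
on $W$ with $\eta_j=\sum_i\ii\,d\zeta_i\wedge d\bar\zeta_i$, and let
$W_i=\{\zeta_i=0\}$. Suppose that $\Omega u=0$. Then $u|_{W_i}$ is killed by
$\Omega'\eta_j$. Also, $0=q_\Omega(u,u)$ is a positive linear combination of the
numbers $q_{\Omega'}(u|_{W_i},u|_{W_i})$. By (ii) in dimension $w-1$, we get
$u|_{W_i}=0$ for every $i$. So each monomial of $u$ contains $d\zeta_i$ or
$d\bar\zeta_i$ for every $i$. Since $p+q<w$, this forces $u=0$. This proves (i)
in dimension $w$.

For (ii), apply (i) to $\Omega\eta_0^2$ in bidegree $(p-1,q-1)$. It shows that
$\Omega\eta_0$ is onto and that
\[
 \Ext^{p,q}=\ker(\Omega\eta_0)\oplus\eta_0\Ext^{p-1,q-1}.
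\]
(Both statements are trivial if $p=0$ or $q=0$.) This sum is
$q_\Omega$-orthogonal, and $q_\Omega$ is nondegenerate by (i). So $q_\Omega$ is
nondegenerate on $\ker(\Omega\eta_0)$. Deform $\alpha$ linearly to
$\Lambda\omega$, and each $\eta_i$ linearly to $\omega$. Along this path the
kernel has constant dimension, and the form on it stays nondegenerate. At the
end, $\Omega$ is a positive multiple of a power of $\omega$, and the form is
positive definite by the classical Hodge--Riemann relations.
\end{proof}

\begin{proposition}\label{prop:adjacent}
Let $W=V$ and $R\ge n$, and suppose that $c_1,\dots,c_n$ are positive. Let
$1\le p+q\le n$ and $m=n-p-q$. Then
$c_{m+1}\colon\Ext^{p,q}\to\Ext^{n-q+1,n-p+1}$ is onto, and $q_{c_m}$ is
positive definite on its kernel.
\end{proposition}

\begin{proof}
The target is zero unless $p,q\ge1$. In that case $m+1\le n-1$, and
$c_{m+1}\omega$ maps $\Ext^{p-1,q-1}$ onto the target by
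Proposition~\ref{prop:mixed}(i).

The kernel is the orthogonal sum of its intersections with the summands of
\eqref{eq:blocks}. For every $S$ we have $\lambda_S\in\cC(g_{|S|})$. So the form
\eqref{eq:blockform} is positive definite on these intersections, by
Corollary~\ref{cor:bool}(b) if $k\ge1$, and by $G_m(\lambda_S)>0$ if $k=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

The following lemma is essentially due to Dinh and Nguy\^en \cite{DN1,DN2}. In
this form it is contained in \cite[Proposition~3.3]{LSY}. We give a short proof.

\begin{lemma}\label{lem:global}
Let $p+q+m=n$. Let $\Omega$ and $\Psi$ be smooth closed real forms on $X$ of
bidegrees $(m,m)$ and $(m+1,m+1)$. Suppose that at every point the map
$\Psi\colon\Ext^{p,q}\to\Ext^{n-q+1,n-p+1}$ is onto, and that $q_\Omega$ is
positive definite on its kernel. Then $Q_\Omega$ is positive definite on the
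kernel of $\Psi$ in $H^{p,q}(X)$.
\end{lemma}

\begin{proof}
If $p=0$ or $q=0$, then $q_\Omega$ is positive definite on all of $\Ext^{p,q}$,
and the claim is clear. Let $p,q\ge1$. The pointwise kernels form a smooth
bundle $E$. By compactness, there are constants $\varepsilon,C>0$ with
\[
 q_\Omega(\zeta,\zeta)+C|\Psi\zeta|^2\ge\varepsilon|\zeta|^2
 \qquad\text{for all }\zeta\in\Ext^{p,q}T^*X.
\]
Let $f$ be a harmonic $(p,q)$-form such that $\Psi f$ is exact. For every smooth
$(p-1,q-1)$-form $v$, Stokes' theorem and the minimality of the harmonic norm
give
\[
 Q_\Omega(f,f)+C\|\Psi(f+\partial\bar\partial v)\|_{L^2}^2
 \ge\varepsilon\|f+\partial\bar\partial v\|^2_{L^2}
 \ge\varepsilon\|f\|^2_{L^2}.
\]
It therefore suffices to show that $\Psi f$ lies in the $L^2$ closure of the
forms $\Psi\,\partial\bar\partial v$. By duality, we must prove that
$\int_X\bar\gamma\,\Psi f=0$ whenever $\gamma$ is an $L^2$ form of bidegree
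$(p-1,q-1)$ with $\int_X\bar\gamma\,\Psi\,\partial\bar\partial v=0$ for all $v$.

For such a $\gamma$, the current $u=\partial\bar\partial\gamma$ satisfies
$\Psi u=0$ and $du=0$. So it is a closed distributional section of $E$. The
operator $d$ on sections of $E$ has injective symbol. Indeed, suppose that
$\zeta\in E$ and $(\chi+\bar\chi)\wedge\zeta=0$ for a nonzero $(1,0)$-covector
$\chi$. Then $\zeta$ is divisible by $\chi\wedge\bar\chi$. So
$q_\Omega(\zeta,\zeta)=0$, and hence $\zeta=0$. By elliptic regularity, $u$ is
smooth.

Since $u=\partial\bar\partial\gamma$ and $\bar u\,\Omega$ is closed, we have
$\int_Xu\bar u\,\Omega=0$. Positivity on $E$ gives $u=0$. By the
$\partial\bar\partial$-lemma, $\Psi f=\partial\bar\partial\psi$ for a smooth
form $\psi$. Therefore $\int_X\bar\gamma\,\Psi f=\pm\int_X\bar u\,\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Proposition~\ref{prop:mixed}(ii) and Lemma~\ref{lem:global}, with
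$\Psi=\Omega\eta_0$, give the positivity of $Q_\Omega$. If a class $u$ satisfies
$\Omega u=0$, then $\Omega\eta_0u=0$ and $Q_\Omega(u,u)=0$, so $u=0$. Since
$h^{p,q}=h^{n-q,n-p}$, multiplication by $\Omega$ is an isomorphism.

(b) Property (HL) is a case of (a). Property (HR) follows from
Proposition~\ref{prop:adjacent} and Lemma~\ref{lem:global}. For (LD) we may
assume that $p,q\ge1$, since otherwise $\mathcal P^{p,q}=H^{p,q}(X)$. We have
\[
 Q_{c_m}(u,\mathsf Lv)=\epsilon_{p,q}\int_Xu\,\bar v\,c_{m+1}.
\]
By Poincar\'e duality, $\mathcal P^{p,q}$ is the orthogonal complement of the
image of $\mathsf L$. The form $Q_{c_m}$ is nondegenerate by (HL), and definite
on $\mathcal P^{p,q}$ by (HR). So we have an orthogonal decomposition
\[
 H^{p,q}(X)=\mathcal P^{p,q}\oplus\mathsf LH^{p-1,q-1}(X).
\]
Moreover, $\mathsf L$ is injective, because $c_{m+1}\omega$ is injective on
$H^{p-1,q-1}(X)$ by (a). Induction on $\min\{p,q\}$ gives (LD).
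\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put
\[
 g_j(t)=\operatorname{Re}(t+\ii)^j-\cot\theta\,\operatorname{Im}(t+\ii)^j .
\]
These polynomials are monic and satisfy $g_j'=jg_{j-1}$. Their polarizations are
obtained by replacing $(t+\ii)^j$ with $\prod_i(\lambda_i+\ii)$. Hence
\begin{equation}\label{eq:sine}
 G_j(\cot\phi_1,\dots,\cot\phi_j)
 =\frac{\sin(\theta-\phi_1-\dots-\phi_j)}{\sin\theta\,\prod_i\sin\phi_i}.
\end{equation}
In particular, $g_j$ has the $j$ simple real roots $\cot((\theta+l\pi)/j)$,
$0\le l<j$. By \eqref{eq:cg}, the LYZ Chern forms are
$\binom{n-1}jg_j(\alpha,\omega)$. By \eqref{eq:sine} and the hypothesis,
$g_j(\alpha,\omega)$ is positive for $j<n$, and $g_n(\alpha,\omega)\ge0$.

For small $\varepsilon>0$, the polynomial $g_n+\varepsilon$ still has $n$ real
roots. The Chern forms attached to these roots are
$\binom njg_j(\alpha,\omega)$ for $j<n$, and
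$g_n(\alpha,\omega)+\varepsilon\omega^n$ in top degree. All of them are
positive, so Theorem~\ref{thm:B}(b) applies. In degrees $j<n$ they are positive
multiples of the LYZ Chern forms, and positive constants do not affect the
K\"ahler package. The top Chern class enters the package only for $p+q=1$, where
it acts as zero for reasons of degree. This proves the theorem.
\end{proof}

By \eqref{eq:sine}, the LYZ forms $c_1,\dots,c_{n-1}$ are already positive if
$\max_j\sum_{i\ne j}\phi_i<\theta$. So Theorem~\ref{thm:B}(a) applies to every
supercritical subsolution. A subsolution of the $J$-equation
$\sum_i1/\lambda_i=C$ is a K\"ahler form $\alpha$ with
$\max_j\sum_{i\ne j}1/\lambda_i<C$. For it, take $R=n-1$ and
$\rho=((n-1)/C,0,\dots,0)$. Then
\[
 G_{|H|}(\lambda_H)=\Bigl(1-\frac1C\sum_{i\in H}\frac1{\lambda_i}\Bigr)
 \prod_{i\in H}\lambda_i>0\qquad(|H|\le n-1),
\]
so Theorem~\ref{thm:B}(a) applies again.

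\section{Two limits of the theorems}\label{sec:examples}

In both examples $X$ is a complex torus and the forms are constant, so
cohomology is the exterior algebra. We write $\omega=\sum x_i$ and
$\alpha=\sum\lambda_ix_i$ as before, and we use the LYZ Chern forms.

\begin{example}[(HR) can fail for a subsolution]
Let $n=3$, $\theta=\pi/2$ and $\lambda=(3/5,2,2)$. The $\lambda_i$ are positive
and $\lambda_i\lambda_j>1$ for $i\ne j$, so $\alpha$ is a subsolution. We have
\[
 c_1=2\alpha,\qquad c_2=\alpha^2-\omega^2=\tfrac25x_1(x_2+x_3)+6x_2x_3.
\]
The class $u=-2x_1+15(x_2+x_3)$ satisfies $c_2u=0$ and $c_1u^2=60\,x_1x_2x_3$.
Thus $Q_{c_1}(u,u)<0$. So the extra hypothesis in Theorem~\ref{thm:B}(b) cannot
be dropped.
\end{example}

\begin{example}[Hard Lefschetz can fail for a Schur class]
Let $n=8$. Take four of the angles $\phi_i$ equal to $\phi$ and the other four
equal to $\psi$, where $4\phi+4\psi=\theta<\pi$. This is a supercritical
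solution. With $\kappa=\alpha-\cot\theta\,\omega$, we have
\[
 s_{(2)}=c_1^2-c_2=7\bigl(4\kappa^2+3\omega^2/\sin^2\theta\bigr).
\]
Put $Z(t)=2\sin(\theta-t)+\sqrt{-3}\,\sin t$ and
$\beta=\arg Z(\phi)-\arg Z(\psi)$. For suitable positive multiples $y$ of
$x_1+\dots+x_4$ and $z$ of $x_5+\dots+x_8$, we get
$s_{(2)}=y^2+2\cos\beta\,yz+z^2$. In the subring $\R[y,z]/(y^5,z^5)$,
multiplication by $s_{(2)}$ from degree $3$ to degree $5$ has a tridiagonal
matrix with determinant $\sin5\beta/\sin\beta$.

We have $\beta=0$ when $\phi=\psi$. As $\psi\to0$ with $\theta$ fixed, $\beta$
tends to $\arg Z(\theta/4)$. For $\theta$ close to $\pi$, this limit is close to
$\arctan(\sqrt3/2)>\pi/5$. So $\beta=\pi/5$ for some supercritical solution, and
then $s_{(2)}\colon H^{3,3}(X)\to H^{5,5}(X)$ is not injective.
\end{example}

\end{document}
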